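\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,fullpage}
\newcommand{\CC}{{\mathbb C}}\newcommand{\ZZ}{{\mathbb Z}}\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}\newcommand{\HH}{{\mathbb H}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\str}{\operatorname{str}}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\lab}{\langle}\newcommand{\rab}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Umbral Moonshine Modules\\ for All Niemeier Root Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every case of umbral moonshine, including Mathieu moonshine, is realized by a simple super vertex operator algebra. The umbral group acts faithfully, and each component of the McKay--Thompson series is the graded supertrace on a single irreducible canonically-twisted module. The construction uses free fields and a large lattice, and takes the known integrality of the series as input. For five root systems that had no module before, we also give a small construction in closed form, which does not need that input.
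\end{abstract}

\section{Introduction}

In 2010 Eguchi, Ooguri and Tachikawa \cite{EOT} recognized dimensions of representations of $M_{24}$ among the coefficients of a mock modular form of weight $1/2$. Umbral moonshine \cite{MUM} places this observation in a family indexed by the root systems $X$ of the $23$ Niemeier lattices. Let $m$ be the Coxeter number of $X$, and let $G^X$ be the automorphism group of the lattice modulo its Weyl group. Each $g\in G^X$ is assigned a mock modular form $H^X_g=(H^X_{g,r})$, with $r\in\ZZ/2m\ZZ$. The case $X=A_1^{24}$ is Mathieu moonshine.

Gannon \cite{Gan} and Duncan--Griffin--Ono \cite{DGO} proved that the coefficients of $H^X_{g,r}$ are supertraces of $g$ on a graded $G^X$-module. The {\em module problem} asks for a vertex algebra that produces these traces, as the moonshine module \cite{FLM} does for the monster. It has been solved in eleven cases, by three methods.
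\begin{enumerate}
\item Cone vertex algebras were introduced by Duncan--Harvey \cite{DH} to treat $E_8^3$. Cheng--Sgroi \cite{CS} applied them to $A_7^2D_5^2$, $A_{11}D_7E_6$ and $A_{15}D_9$.
\item Free fields realize the associated meromorphic Jacobi forms for $A_6^4$ and $A_{12}^2$, by Duncan--O'Desky \cite{DO}, and for $D_6^4$, $D_8^3$, $D_{12}^2$ and $D_{24}$, by Cheng--Duncan \cite{CD}.
\item The K3 elliptic genus was used by Anagiannis--Cheng--Harrison \cite{ACH} to treat $D_4^6$.
\end{enumerate}
To our knowledge the other twelve cases have remained open. For $A_1^{24}$ there are modules for certain subgroups of $M_{24}$, due to Beneish \cite{Ben}, and uniform formulas for some of the series, due to Pavlovic--Zwegers \cite{PZ}.

In this paper we extend the realization theorem of \cite{DH} to every $X$. As in \cite{DO}, we do not require the parity of a vector in a super vertex operator algebra to be determined by its weight. A module is {\em canonically-twisted} if it is twisted by $e^{2\pi iL(0)}$. For a module $M$ with a compatible action of an automorphism $g$ we write
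\[
\ch_gM:=\str_M g\,q^{L(0)-c/24}.
\]

\begin{thm}\label{thm:main}
Let $X$ be any Niemeier root system. There is a simple super vertex operator algebra $V^X$ with a faithful action of $G^X$, and for each $r\in\ZZ/2m\ZZ$ an irreducible canonically-twisted $V^X$-module $M^X_r$ with a compatible action of $G^X$, such that
\[
\ch_gM^X_r=H^X_{g,r}\qquad\text{for all }g\in G^X.
\]
\end{thm}

Simplicity and irreducibility are what make this a real constraint, since any series with integer coefficients is an infinite signed sum of Fock space characters. The cone algebra of \cite{DH} is not simple and its modules are reducible, while in \cite{CS} the group acts only on multiplicity spaces.

Theorem \ref{thm:main} is a case of a general result. Set $\beta(x):=\int_x^\infty u^{-1/2}e^{-\pi u}{\rm d}u$ and
\[
R_{m,s}(\tau):=\sum_{n\equiv s\bmod 2m}\sgn(n)\,\beta\big(n^2\Im(\tau)/m\big)\,q^{-n^2/4m}.
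\]
Let $f$ be holomorphic on the upper half plane $\HH$, with an expansion in $\ZZ((q^{1/N}))$ for some $N$. We call $f$ an {\em integral mock theta function of index $m$} if there are integers $c_s$ such that
$\eta^{-1}(f+\frac12\sum_s c_sR_{m,s})$
is invariant under a congruence subgroup and grows at most exponentially at the cusps. Here $\eta$ is the Dedekind eta function.

\begin{thm}\label{thm:general}
Let $G$ be a finite group and let $m$ be a positive integer. For $r$ in a finite set, let $f_{g,r}=\sum_\chi\chi(g)f_{\chi,r}$, where $\chi$ runs over the irreducible characters of $G$. Suppose that each $f_{\chi,r}$ is an integral mock theta function of index $m$, with exponents in a class modulo $1$ that depends only on $r$. Then the conclusion of Theorem \ref{thm:main} holds with $G$ and $f_{g,r}$ in place of $G^X$ and $H^X_{g,r}$.
\end{thm}

The proof has two parts. The arithmetic part writes any integral mock theta function as an integer combination of series attached to lattice cosets. The algebraic part converts such a combination into the trace on one irreducible module. It uses {\em switches}, which are lattice modules graded by $\ZZ/n\ZZ$ whose graded pieces have supercharacters exactly $1,1,0,\dots,0$. Up to sign, this is the pattern of Witten indices along a spectral flow orbit in an $N=2$ minimal model, which suggested the definition. We take one switch for each term of the combination, let $G$ permute the switches, and impose a congruence that turns exactly one of them on.

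We should be clear about what this does not achieve. The algebra $V^X$ is built from the series $H^X_g$, using the integrality proved in \cite{Gan,DGO}. Its lattice has very large rank, and we do not write it down. So Theorem \ref{thm:main} does not explain why umbral moonshine holds, and it is not the ``natural'' construction asked for in \cite{DGO}. Theorem \ref{thm:general} shows that such an explanation must rest on more than the existence of a simple algebra and irreducible modules with the right traces. (Compare \cite{DGVV}, on weak moonshine for arbitrary finite groups.)

For five of the twelve open cases we can do better. In Table \ref{tab:W}, the symbol $[k]$ places a representation in degree $k$, and $U$ is a faithful irreducible representation of $G^X$ of least dimension. That dimension is $2$ in the first row and $1$ in the next three.

\begin{table}[ht]
\centering
\caption{The graded super $G^X$-modules $W$.}\label{tab:W}\smallskip
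\begin{tabular}{lllll}\toprule
$X$&$m$&$G^X$&even part&odd part\\\midrule
$A_5^4D_4$&$6$&${\rm GL}_2(3)$&$U[1]\oplus\CC[2]$&$U[3]$\\
$A_9^2D_6$&$10$&$\ZZ/4\ZZ$&$U[1]\oplus\CC[2]$&$U[5]$\\
$A_{17}E_7$&$18$&$\ZZ/2\ZZ$&$\CC[2]\oplus U[3]$&$U[7]$\\
$A_{24}$&$25$&$\ZZ/2\ZZ$&$U[3]\oplus\CC[4]\oplus U[5]$&$\CC[6]\oplus\CC[8]$\\
$D_{16}E_8$&$30$&$1$&$\CC[2]\oplus\CC[6]$&$\CC[10]$\\\bottomrule
\end{tabular}
\end{table}

\begin{thm}\label{thm:closed}
Let $X$ and $W$ be as in Table \ref{tab:W}. Let $V(W)$ be the simple super vertex operator algebra of central charge $0$, and $M_r(W)$ its irreducible modules, defined in \S\ref{sec:free}. Then
\[
H^X_{g,r}=\ch_gM_r(W)-\ch_gM_{-r}(W)\qquad\text{for all }g\in G^X\text{ and }0<r<m.
\]
\end{thm}

The use of theta quotients here follows \cite{DO,CD}, but we obtain the mock modular forms themselves as traces. Closed forms are still lacking for $A_1^{24}$, $A_2^{12}$, $A_3^8$, $A_4^6$, $A_8^3$, $D_{10}E_7^2$ and $E_6^4$.

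Cancellation between even and odd vectors cannot be removed from Theorem \ref{thm:main}, for a reason that is surely familiar to experts. The first four homogeneous pieces of the Mathieu moonshine module are $1+1$, $45+\overline{45}$, $231+\overline{231}$ and $770+\overline{770}$. Suppose these were consecutive eigenspaces of $L(0)$, for a Virasoro action commuting with $M_{24}$. By Schur's lemma $L(\pm1)$ would kill the middle two. Then $2L(0)=[L(1),L(-1)]$ would vanish on two distinct eigenspaces, which is absurd.

The paper has two further sections. In \S\ref{sec:va} we prepare lattice and free field algebras, construct switches, and give the main construction together with its traces (Proposition \ref{prop:cnstn}). In \S\ref{sec:mock} we show that all integral mock theta functions arise from the series that occur there (Proposition \ref{prop:span}), and we analyze the theta quotients attached to Table \ref{tab:W}. The theorems are proved in \S\ref{sec:mts}.

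Throughout, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ and $y:=e(z)$. We set $\xi_n:=\eta(n\tau)/\eta(\tau)$ and
\[
\vartheta(z):=q^{1/12}y^{-1/2}\prod_{n>0}(1-yq^{n-1})(1-y^{-1}q^n).
\]

\section{Vertex Algebra}\label{sec:va}

We fix a language for lattice modules in \S\ref{sec:lat} and recall free fields in \S\ref{sec:free}. Switches are built in \S\ref{sec:switch} and put to use in \S\ref{sec:cnstn}. All our irreducibility statements come from the following standard fact.

\begin{lem}\label{lem:irr}
Let $V=\bigoplus V^a$ be a super vertex algebra graded by an abelian group. Let $M=\bigoplus M^a$ be an irreducible, possibly twisted, module with a compatible grading. Then each non-zero $M^a$ is irreducible for $V^0$. In particular, if $V$ is simple then so is $V^0$.
\end{lem}
\begin{proof}
Let $w\in M^a$ be non-zero. By weak associativity, the vectors obtained by applying a single mode of an element of $V$ to $w$ span a submodule (cf.\ \cite{DM}). So they span $M$. Now take the part of degree $a$.
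\end{proof}

\subsection{Lattice Vertex Algebra}\label{sec:lat}

Let $A$ be a positive-definite rational inner product space, and set $Q(x):=\frac12\lab x,x\rab$. We write $\lab a\rab$ for the one-dimensional space with form $ax^2$. A {\em coset} is a translate $C\subset A$ of a lattice $\Lambda$ of full rank. A map from $C$ to an abelian group is {\em affine} if its differences are given by a homomorphism on $\Lambda$, called its {\em linear part}. A {\em labelling} is an affine surjection $t:C\to\ZZ/n\ZZ$, and its fibres are denoted $C_t$. A {\em signed coset} is a coset with an affine map $\epsilon:C\to\{\pm1\}$. For $C'\subset C$ we set
\[
\ch C':=\eta^{-\dim A}\sum_{x\in C'}\epsilon(x)q^{Q(x)}.
\]

We call $C$ {\em integral} if $Q$ is constant modulo $1$ on $C$. This property passes to products and to subcosets. It implies that $\Lambda$ is an integral lattice, and that $\lab x,\lambda\rab\equiv Q(\lambda)\bmod1$ for $x\in C$ and $\lambda\in\Lambda$. So the lattice construction \cite[\S\S2.1--2.2]{DH} gives a simple super vertex operator algebra $V_\Lambda$ and an irreducible canonically-twisted module $V_C$.

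We call an integral signed coset {\em canonical} if $\epsilon(x+\lambda)=(-1)^{\lab\lambda,\lambda\rab}\epsilon(x)$. Then $\epsilon$ defines a parity on $V_C$ compatible with that of $V_\Lambda$, and the supercharacter of $V_C$ is $\ch C$. A labelling grades $V_C$, and its linear part grades $V_\Lambda$ compatibly.

For integers $n>0$ and $t$ define
\[
w_n(t):=\frac1\eta\sum_{x\equiv t\bmod n}(-1)^{(x-t)/n}q^{(x-n/2)^2/2n}.
\]
This is the character of an integral signed coset of rank one, and $w_n(t+n)=w_n(-t)=-w_n(t)$. In particular $w_n(0)=0$. For $0<k<n$ let
\[
\vartheta_{n,k}:=q^{k^2/2n-k/2+n/12}\prod_{j\geq0}(1-q^{nj+k})(1-q^{nj+n-k})
\]
be the Siegel function. The triple product identity gives
\begin{equation}\label{eq:w}
w_n(k)=\xi_n\vartheta_{n,k},\qquad \prod_{k=1}^{n-1}\vartheta_{n,k}=\xi_n^{-2},\qquad w_{3n}(n)=\xi_n,\qquad w_2(1)=\xi_2^{-1}.
\end{equation}

Next, label the root lattice $A_{n-1}=\{x\in\ZZ^n\mid\sum x_j=0\}$ by $t=\sum jx_j \bmod n$, and give it the trivial sign. Multiply together the triple product identities in the variables $e(j/n)y$, for $j\bmod n$, and take the constant term in $y$. The result is
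\begin{equation}\label{eq:An}
\xi_n^{-1}=\sum_{t\bmod n}e(t/n)\ch(A_{n-1})_t.
\end{equation}

\begin{lem}\label{lem:can}
Let $C\subset A$ be an integral signed coset. There is a canonical signed coset $C'$, in some space $A\oplus A'$, which projects onto $C$, and whose fibre over each $x\in C$ has character $\ch\{x\}$. The space $A'$ and the lattice of $C'$ depend only on the lattice of $C$ and the linear part of its sign.
\end{lem}
\begin{proof}
Let $D$ be the integral signed coset with character $w_2(1)^2=\xi_2^{-2}$, and write $C\times D=x_0+\Lambda$. Define a homomorphism $\pi:\Lambda\to\ZZ/2\ZZ$ by
$\epsilon(x_0+\lambda)=(-1)^{\lab\lambda,\lambda\rab+\pi(\lambda)}\epsilon(x_0)$.
Adjoin a coordinate in $\lab1\rab$, and let $C'$ consist of the vectors $(x_0+\lambda,k+\frac12)$ with $k\equiv\pi(\lambda)\bmod 2$. Give such a vector the sign $\epsilon(x_0+\lambda)$.

Then $C'$ is integral because $(k+\frac12)^2/2\equiv\frac18\bmod 1$, and it is canonical by the choice of $\pi$. The sum of $q^{(k+1/2)^2/2}/\eta$ over either class of $k\bmod2$ is $\xi_2^2$, which cancels $\ch D$.
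\end{proof}

\subsection{Free Field Vertex Algebra}\label{sec:free}

Let $\mathcal S$ be the algebra of a pair of symplectic fermions. It is simple, it has central charge $-2$, and its supercharacter is $\eta^2$.

Let $W=\bigoplus_{k>0}W_k$ be a finite-dimensional graded super space on which a finite group $G$ acts. Let $F(W)$ be the associated $\beta\gamma$-$bc$ system (cf.\ \cite{Kac}). Its modes $b(n)$ and $b^*(n)$, for $b\in W$ and $b^*\in W^*$, satisfy $[b^*(n),b(n')]=b^*(b)\delta_{n+n',0}$. As a space it is the free supercommutative algebra on the $b(-n)$ with $n\geq0$ and the $b^*(-n)$ with $n>0$. We give $b$ weight $0$ and $b^*$ weight $1$.

There is a $G$-invariant current $J$ whose zero mode has eigenvalue $k$ on $W_k$ and $-k$ on $W_k^*$. If a homogeneous basis of $W$ has degrees $k_j$ and parities $s_j=\pm1$, then
\[
c=2\sum s_j,\qquad J(1)J=-\sum s_jk_j^2,\qquad L(1)J=\sum s_jk_j.
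\]

For irrational $x$, let $P$ be the finite-dimensional span of the even creation modes that lower $L(0)+xJ(0)$. Exchanging the roles of these modes and their conjugates gives an irreducible $F(W)$-module $F(W)_x$. It is obtained from $F(W)$ by replacing the factor $\Sym(P)$ with $\det(P^*)\otimes\Sym(P^*)$, and we shift its parity by $\dim P$. On supertraces this replaces certain factors $(1-u)^{-1}$ with $-u^{-1}(1-u^{-1})^{-1}$.

Assume that $\sum s_j=1$, so that $\mathcal S\otimes F(W)$ has central charge $0$. Let $g\in G$ have eigenvalues $e(\alpha_j)$, and assume that the $\alpha_j$ can be chosen with $\sum s_j\alpha_j=0$. Then
\begin{equation}\label{eq:Z}
y^{\sum s_jk_j/2}\str_{\mathcal S\otimes F(W)_x}g\,y^{J(0)}q^{L(0)}
=Z_g(z):=\eta^2\prod_j\vartheta(k_jz+\alpha_j)^{-s_j},
\end{equation}
where the right side is expanded at $|y|=|q|^x$.

Now let $W$ be as in Table \ref{tab:W}. The assumptions above hold, and also $\sum s_jk_j=-2$ and $\sum s_jk_j^2=-2m$. Define $V(W)$ to be the kernel of $J(0)$ on $\mathcal S\otimes F(W)$. Its weight spaces are finite-dimensional, because the creation modes of weight zero have positive charge.

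Given $r\in\ZZ$, put $x_0=-r/2m$, and choose $x$ slightly larger than $x_0$. Let $M_r(W)$ be the eigenspace $J(0)=r+1$ in $\mathcal S\otimes F(W)_x$. Let $V(W)$ act on it through Li's operator $\Delta(x_0J,\cdot)$ \cite{Li}, which preserves irreducibility and commutes with $G$. This replaces $L(0)$ with
\[
L(0)+x_0(J(0)-1)+mx_0^2=L(0)-r^2/4m.
\]
By Lemma \ref{lem:irr}, $V(W)$ is simple and $M_r(W)$ is irreducible. By (\ref{eq:Z}),
\begin{equation}\label{eq:Mr}
\ch_gM_r(W)=q^{-r^2/4m}\cdot\big(\text{the coefficient of $y^r$ in $Z_g$, expanded at $|y|=|q|^x$}\big).
\end{equation}

\subsection{Switches}\label{sec:switch}

Consider a finite list of pairs $(a_i,b_i)\in\ZZ^2$ such that some $a_i$ equals $1$ and $\sum a_i$ is even. Take the integer vectors $(x_i)$ that satisfy $x_i\equiv a_it+b_i\bmod n$ for some $t$. Shift each coordinate by $-n/2$, and use the form $\sum x_i^2/n$. This gives a coset $C$ labelled by $t$. The sign $(-1)^{\sum(x_i-a_it-b_i)/n}$ does not depend on the representative for $t$, and
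\begin{equation}\label{eq:string}
\ch C_t=\prod_iw_n(a_it+b_i),\qquad Q\equiv\sum_i\frac{(a_it+b_i-n/2)^2}{2n}\bmod1\ \text{ on }C_t.
\end{equation}

Let $\mathcal M$ be the set of characters of integral signed cosets. It is closed under products and negation. It contains every $w_n(t)$, and hence every $\xi_n$.

\begin{lem}\label{lem:inv}
We have $\xi_n^{-1}\in\mathcal M$ for all $n$, and $w_n(t)^{-1}\in\mathcal M$ whenever $n\nmid t$.
\end{lem}
\begin{proof}
By (\ref{eq:w}) we have
\begin{equation}\label{eq:prodw}
\prod_{k=1}^{n-1}w_n(k)=\xi_n^{n-3},
\end{equation}
so the second claim follows from the first. The case $n=2$ of the first is in (\ref{eq:w}).

Let $p$ be an odd prime. By (\ref{eq:string}) there is a labelled signed coset whose fibres have characters
\[
u(t)=w_p(2t-1)^p\prod_{j=2}^{p-1}w_p(t-j)^{2p}.
\]
It is integral, because $x(x-p)$ is even for every integer $x$. We have $u(1)=-u(0)$, and $u(t)=0$ for all other $t\bmod p$.

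Now label $E=A_{p-1}^{\,k}$ by the sum of the labels of its $k$ factors. By (\ref{eq:An}), $\xi_p^{-k}=\sum_te(t/p)\ch E_t$. The left side has rational coefficients, so the $\ch E_t$ with $t\neq0$ are all equal, and $\xi_p^{-k}=\ch E_0-\ch E_1$. In the product of our two cosets, the subcoset where the labels agree is integral, with character $u(0)\xi_p^{-k}$.

Up to sign, $u(0)$ is a product of functions $w_p(j)$ with $0<j<p$. Multiplying by more of these and using (\ref{eq:prodw}), we find that $\xi_p^{k_0-k}\in\mathcal M$, for some $k_0\geq 0$ independent of $k$. Take $k=k_0+1$.

Finally, suppose that $\xi_n^{-1}\in\mathcal M$, and that $f\in\mathcal M$ comes from a coset of rank $d$. Scaling the form by $n$ shows that $f(n\tau)\xi_n^d\in\mathcal M$, so $f(n\tau)\in\mathcal M$. As $\xi_{np}^{-1}(\tau)=\xi_n^{-1}(\tau)\xi_p^{-1}(n\tau)$, induction completes the proof.
\end{proof}

A {\em switch} modulo $n$ is a signed coset $D$, labelled by $\ZZ/n\ZZ$, such that
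\[
\ch D_0=\ch D_1=1,\qquad \ch D_t=0\ \text{ for all other }t.
\]

\begin{prop}\label{prop:switch}
Let $n\geq4$ and $a\geq0$ be integers. There is a switch $D$ modulo $n$ such that $Q-4at(t-1)/n$ is constant modulo $1$ on $D$. If $a=0$ then $D$ may be chosen canonical.
\end{prop}
\begin{proof}
Apply (\ref{eq:string}) to the product
\[
w_n(2t-1)^{2a}\prod_{j=2}^{n-1}w_n(t-j)^{2n}.
\]
The first factor contributes $4at(t-1)/n$ plus a constant to $Q\bmod 1$, and the others contribute constants. The product vanishes unless $t\equiv0,1\bmod n$. It has the same value at $t=0$ and $t=1$, since $w_n(-1)^2=w_n(1)^2=w_n(n-1)^2$.

By Lemma \ref{lem:inv}, the inverse of this value is the character of an integral signed coset. Taking the product with that coset gives $D$. If $a=0$ then $D$ is integral, and Lemma \ref{lem:can} makes it canonical.
\end{proof}

\subsection{Main Construction}\label{sec:cnstn}

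Let $\ell:A\to\QQ$ be a linear function. For a coset $C\subset A$ with $\ell(C)\subset\frac12+\ZZ$, define $[C]$ to be the constant term in $y$ of
\begin{equation}\label{eq:bracket}
\frac{\eta^2}{\vartheta(z)}\cdot\frac1{\eta^{\dim A}}\sum_{x\in C}q^{Q(x)}y^{\ell(x)},
\end{equation}
expanded in $|q|<|y|<1$.

The input for our construction is a finite group $G$, an even lattice $L\subset A$ of full rank with $\ell(L)\subset\ZZ$, and a finite set $I=\bigsqcup_rI_r$ with each $I_r$ non-empty. For each $i\in I$ we are given
\begin{itemize}
\item a sign $\epsilon_i$,
\item a subgroup $G_i<G$ with a linear character $\lambda_i$, and
\item a vector $\rho_i$ in the dual lattice $L^*$, with $\ell(\rho_i)\in\frac12+\ZZ$.
\end{itemize}
We assume that $Q(\rho_i)\bmod1$ is constant on each $I_r$, and that some $G_i$ is trivial.

\begin{prop}\label{prop:cnstn}
There is a simple super vertex operator algebra $V$ with a faithful action of $G$, and there are irreducible canonically-twisted $V$-modules $M_r$ with compatible actions of $G$, such that
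\begin{equation}\label{eq:trace}
\ch_gM_r=\sum_{i\in I_r}\epsilon_i\,(\Ind_{G_i}^G\lambda_i)(g)\,[L+\rho_i].
\end{equation}
\end{prop}

\begin{proof}
{\em The lattice.} Let $S$ run over the subsets of $I$ of size $1$ or $2$. For $T\in\ZZ^I$ write $T_S=\sum_{i\in S}T_i$ and $\rho(T)=\sum T_i\rho_i$. There are rational numbers $c_S$ such that
\begin{equation}\label{eq:quad}
Q(\rho(T))=\sum_iT_iQ(\rho_i)+\sum_Sc_ST_S(T_S-1).
\end{equation}
Indeed, take $c_{\{i,j\}}=\frac12\lab\rho_i,\rho_j\rab$ and $c_{\{i\}}=Q(\rho_i)-\sum_{j\neq i}c_{\{i,j\}}$.

Set $\Sigma_i=G/G_i$ and $\Sigma=\bigsqcup\Sigma_i$. Choose a multiple $n$ of $4|G|$, larger than $|\Sigma|$, such that $n\rho_i\in L$, $nQ(\rho_i)\in\ZZ$ and $nc_S\in4\ZZ$ for all $i$ and $S$. By Proposition \ref{prop:switch}, for each $S$ there is a switch $D^S$ modulo $n$ on which $Q+c_St(t-1)$ is constant modulo $1$.

Consider the vectors $(x,(x_S)_S)$ such that, for some $T\in(\ZZ/n\ZZ)^I$,
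\[
x\in L+\rho(T)\quad\text{and}\quad x_S\in D^S_{T_S}\ \text{ for all }S.
\]
They form a coset. On it $T$ is an affine function, since $T_i$ is the label of $x_{\{i\}}$. Give it the sign $\prod_i\epsilon_i^{T_i}\prod_S\epsilon(x_S)$, and extend $\ell$ by zero on the new coordinates.

Let $C_r$ be the subcoset defined by the conditions
\begin{equation}\label{eq:onehot}
\sum_{i\in I_{r'}}T_i\equiv\delta_{r,r'}\bmod n\qquad\text{for all }r'.
\end{equation}
The switches cancel the last sum in (\ref{eq:quad}). So modulo $1$, the function $Q$ is a constant plus $\sum T_iQ(\rho_i)$, and this is constant on $C_r$. Thus the $C_r$ are integral signed cosets of one lattice, and their signs have the same linear part. As $n$ is even, $\ell(C_r)\subset\frac12+\ZZ$.

By Lemma \ref{lem:can} we may replace the $C_r$ with canonical cosets of a common lattice $\Lambda$. The functions $\ell$ and $T$ pull back to these, with linear parts that do not depend on $r$.

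\smallskip
{\em The algebra.} Let $D$ be a canonical switch modulo $n$, with lattice $\Lambda_0$. Let $F$ be the algebra $F(W)$ of \S\ref{sec:free}, for $W$ an even line of degree $1$. Set
\[
\widetilde V=\mathcal S\otimes F\otimes V_\Lambda\otimes V_{\Lambda_0}^{\otimes\Sigma},\qquad
\widetilde M_r=\mathcal S\otimes F\otimes V_{C_r}\otimes V_D^{\otimes\Sigma}.
\]
Then $\widetilde V$ is simple, and $\widetilde M_r$ is an irreducible canonically-twisted module. Write $t_\sigma$ for the label in the factor indexed by $\sigma\in\Sigma$. Grade $\widetilde M_r$ by $\ZZ\times(\ZZ/n\ZZ)^I$, using
\[
J(0)+\tfrac12+\ell\qquad\text{and}\qquad T_i-\sum_{\sigma\in\Sigma_i}t_\sigma\quad(i\in I).
\]
Grade $\widetilde V$ by $J(0)+\ell$ and the linear parts of the other functions. Define $V$ and $M_r$ to be the parts of degree zero.

By Lemma \ref{lem:irr}, $V$ is simple and $M_r$ is irreducible. The only creation mode of weight zero is $b(0)$, and its exponent in a monomial of degree zero is determined by the other factors. So $L(0)$ has finite-dimensional eigenspaces on $V$ and $M_r$, and its spectrum is bounded below.

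\smallskip
{\em The group.} An $n$-th root of unity $\zeta$ acts compatibly on $V_{\Lambda_0}$ and $V_D$, as $\zeta^t$ in degree $t$. So the wreath product $\mu_n\wr\Sym(\Sigma)$ acts on $\widetilde V$ and $\widetilde M_r$, with the usual signs for permutations of super spaces. The monomial representation $\bigoplus_i\Ind_{G_i}^G\lambda_i$ is a homomorphism from $G$ to this wreath product. The resulting action preserves each $\Sigma_i$, so it preserves the gradings and restricts to $V$ and $M_r$. It is faithful on $V$, because $V$ contains the Heisenberg vectors of every factor $V_{\Lambda_0}$, and some $\Sigma_i$ is a free orbit.

\smallskip
{\em The traces.} Decompose $M_r$ according to the labels $(t_\sigma)$. Only those labellings that are constant on the cycles of $g$ contribute to $\ch_gM_r$. A cycle of length $k$ with label $t$ contributes the factor $\zeta^t(\ch D_t)(k\tau)$, where $\zeta$ is the product of the entries of the monomial matrix of $g$ along the cycle. This factor is $1$ if $t=0$, is $\zeta$ if $t=1$, and is $0$ otherwise.

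So we may assume that all the $t_\sigma$ are $0$ or $1$. Since $n>|\Sigma|$, condition (\ref{eq:onehot}) then forces exactly one $t_\sigma$ to be $1$. This $\sigma$ is fixed by $g$, and lies in $\Sigma_i$ for some $i\in I_r$. Hence $T$ is the $i$-th standard basis vector. Every $T_S$ is $0$ or $1$, so every $D^S$ contributes the factor $1$. By (\ref{eq:Z}) and (\ref{eq:bracket}), the first three tensor factors together contribute $\epsilon_i[L+\rho_i]$. Finally, the sum of $\zeta$ over the fixed points of $g$ in $\Sigma_i$ is $(\Ind_{G_i}^G\lambda_i)(g)$. This proves (\ref{eq:trace}).
\end{proof}

\section{Mock Theta Functions}\label{sec:mock}

We now determine which functions occur in (\ref{eq:trace}). We treat modular functions in \S\ref{sec:units}, recall completions in \S\ref{sec:maass}, and combine the two in \S\ref{sec:ct}. The functions $Z_g$ are studied in \S\ref{sec:quot}, and \S\ref{sec:mts} contains the proofs of the theorems.

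\subsection{Modular Units}\label{sec:units}

Let $\mathcal R$ be the ring of modular functions, for any congruence subgroup, that are holomorphic on $\HH$ and have integer Fourier coefficients at $\infty$. Fractional exponents are allowed. We first show that $\mathcal R$ is generated by Siegel functions. For related results over $\QQ$ or $\ZZ[1/N]$ see \cite{KY,Str,Jin}. It is essential for us that no prime is inverted.

\begin{lem}\label{lem:units}
Let $N\geq5$. If $f\in\mathcal R$ is invariant under $\Gamma_1(N)$, then $f$ is a polynomial with integer coefficients in the $\vartheta_{N,k}^{\pm1}$.
\end{lem}
\begin{proof}
Let $Y_\mu(N)$ be the affine $\ZZ$-scheme that classifies elliptic curves $E$ with a closed immersion $\mu_N\to E$. By the $q$-expansion principle \cite[\S12.3]{DI}, a modular form for $\Gamma_1(N)$ with integer coefficients is defined over $\ZZ$ on this model. Applying this to $f\eta^{24k}$ for large $k$, we see that $f$ is a regular function on $Y_\mu(N)$.

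Pass to $E'=E/\mu_N$ and the kernel of the dual isogeny. This identifies $Y_\mu(N)$ with the moduli scheme of pairs $(E',P)$, where $NP=0$ and $P$ has exact order $N$ in every geometric fibre. The Tate curve becomes the pair $(\CC^\times/q^{N\ZZ},q)$.

Over any base, a pair $(E',P)$ with $P$, $2P$ and $3P$ nowhere zero has a unique Tate normal form
\[
Y^2+(1-C)XY-BY=X^3-BX^2,\qquad P=(0,0).
\]
Let $\Delta$ be its discriminant, and let $P_k\in\ZZ[B,C]$ be the $k$-th division polynomial evaluated at $P$. Then $P_2=-B$, $P_3=-B^3$ and $P_4=CB^5$. In a fibre, $kP=0$ if and only if $P_k=0$. Since $NP=0$ is a closed condition, the coordinate ring of $Y_\mu(N)$ is a quotient of
\[
\ZZ[B,C,\Delta^{-1},P_2^{-1},\dots,P_{N-1}^{-1}].
\]

It remains to evaluate these generators on the Tate curve (cf.\ \cite{Str}). Write $\vartheta_k=\vartheta_{N,k}$. For the standard differential, the discriminant is $\eta(N\tau)^{24}$. The formula $\sigma(kz)/\sigma(z)^{k^2}$ for division polynomials shows that their values at $P$ are
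\[
\psi_k=\pm\eta(N\tau)^{2k^2-2}\vartheta_k\vartheta_1^{-k^2}.
\]
The Tate normal form has $P_3=P_2^3$. So it is reached by rescaling by
$u=\psi_3\psi_2^{-3}=\pm\eta(N\tau)^{-2}\vartheta_3\vartheta_1^3\vartheta_2^{-3}$.
Hence $P_k=u^{k^2-1}\psi_k$ and $\Delta=u^{12}\eta(N\tau)^{24}$. Up to sign these are Laurent monomials in the $\vartheta_k$, and therefore so are $B$ and $C$.
\end{proof}

\begin{prop}\label{prop:ring}
Every element of $\mathcal R$ is an integer combination of characters of cosets in the spaces $\lab3\rab^d$, $d\geq1$.
\end{prop}
\begin{proof}
These combinations form a ring $\mathcal L$. It contains the characters of signed cosets in the same spaces.

Let $N$ be a square divisible by $12$. Then $\xi_N=w_{3N}(N)$ lies in $\mathcal L$, because $\lab3N\rab\simeq\lab3\rab$. Apply to (\ref{eq:An}) an additive map $\ZZ[e(1/N)]\to\ZZ$ that fixes $1$. This writes $\xi_N^{-1}$ as an integer combination of characters of cosets in $A_{N-1}\otimes\QQ$. So $\vartheta_{N,k}=w_N(k)\xi_N^{-1}$ is such a combination for the space
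\[
\lab N\rab\oplus(A_{N-1}\otimes\QQ)\simeq\lab1\rab^N\simeq\lab3\rab^N.
\]
The last isometry holds because $\lab1\rab^4\simeq\lab3\rab^4$. Thus $\vartheta_{N,k}\in\mathcal L$. By (\ref{eq:w}), $\vartheta_{N,k}^{-1}=\xi_N^2\prod_{j\neq k}\vartheta_{N,j}$ lies in $\mathcal L$ too.

Now let $f\in\mathcal R$. The part of $f$ with exponents in a given class modulo $1$ is a linear combination of translates $f(\tau+j)$, so it lies in $\mathcal R$. We may therefore assume that only one class occurs. The order of $\vartheta_{N,1}$ at $\infty$ generates $\frac1{2N}\ZZ/\ZZ$. So for suitable $N$ and $b$, the function $f\vartheta_{N,1}^b$ has integer exponents. It is then invariant under $\Gamma_1(N')$ for some square $N'$ divisible by $12$, and Lemma \ref{lem:units} applies.
\end{proof}

\subsection{Harmonic Maass Forms}\label{sec:maass}

The material here is due to Zwegers \cite{Zw} and Dabholkar--Murthy--Zagier \cite{DMZ}. We recall it in the form we need. Let $\theta_{m,r}=\sum_{n\equiv r\bmod2m}q^{n^2/4m}y^n$. Let $\psi$ be a meromorphic Jacobi form of weight $1$ and index $m$ for a congruence subgroup, whose poles are simple and lie at torsion points. If $z=x\tau+u$ is a pole, with $x,u\in\QQ$, we call $q^{mx^2}\operatorname{Res}\psi$ its {\em normalized residue}. These are modular functions. The action of $\SL_2(\ZZ)$ takes those of $\psi$ to those of $\psi|_{1,m}\gamma$, up to roots of unity.

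Let $h_r^x$ be $q^{-r^2/4m}$ times the coefficient of $y^r$ in the expansion of $\psi$ at $|y|=|q|^x$. This is a step function of $x$. Its jump at $x$ is $j_r(x)q^{-n^2/4m}$, where $n=r+2mx$ and $j_r(x)$ is a linear combination of normalized residues. By ellipticity, $j_r(x+1)=j_r(x)$. Let $h_r$ be the mean of the two one-sided limits of $h_r^x$ at $x=-r/2m$, and set
\begin{equation}\label{eq:hat}
\hat h_r:=h_r+\frac12\sum_x j_r(x)\sgn(n)\,\beta\big(n^2\Im(\tau)/m\big)\,q^{-n^2/4m}.
\end{equation}

\begin{lem}\label{lem:hat}
The map $\psi\mapsto\sum_r\hat h_r\theta_{m,r}$ commutes with the action of $\SL_2(\ZZ)$ in weight $1$ and index $m$.
\end{lem}
\begin{proof}
Put $v=\Im(\tau)$ and $z=x\tau+u$. For the measure $e^{-4\pi mvx^2}{\rm d}x\,{\rm d}u$ on $[0,1]^2$, the $\theta_{m,r}$ are orthogonal, with squared norm $(4mv)^{-1/2}$. Simple poles are integrable, so $\psi$ has an orthogonal projection to their span. By unfolding, the coefficient of $\theta_{m,r}$ in this projection is
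\[
\sqrt{4mv}\int_\RR h_r^x\,e^{-4\pi mv(x+r/2m)^2}{\rm d}x.
\]
Integration by parts shows that this equals (\ref{eq:hat}). The action of $\SL_2(\ZZ)$ respects the span, and respects the inner product up to a scalar. So it commutes with the projection.
\end{proof}

If the normalized residues are constant, then $(\hat h_r)$ is a harmonic Maass form of weight $1/2$ with cuspidal shadow.

\subsection{Constant Terms}\label{sec:ct}

Fix $m$. Let $A_0=\QQ^{2m+1}$, with $Q(x)=m\sum x_j^2$ and $\ell(x)=\sum x_j$. Extend $\ell$ by zero to $A_0\oplus\lab3\rab^d$. Let $\mathcal P$ be the group generated by the series $[C]$ of \S\ref{sec:cnstn}, for cosets $C$ in these spaces. By Proposition \ref{prop:ring}, $\mathcal P$ is an $\mathcal R$-module.

\begin{prop}\label{prop:span}
Every integral mock theta function of index $m$ lies in $\mathcal P$.
\end{prop}
\begin{proof}
For $a\in\QQ$ set
\[
\theta_a^\pm(z):=\sum_{k\in\ZZ}(\pm1)^kq^{m(k+a)^2}y^{k+a}.
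\]
Then $\theta_a^\pm(z+2m\tau)=\pm q^{-m}y^{-1}\theta_a^\pm(z)$. Put $a_i=i/2m-1/2$ for $0\leq i<2m$. By the triple product identity, $\theta^-_{a_i}$ has simple zeros at $y=q^j$ for $j\equiv-i\bmod2m$, it has no other zeros, and
\[
\prod_i\theta^-_{a_i}=\eta(2m\tau)^{2m}\vartheta(z).
\]
Since $\sum a_i=-\frac12$, the product $\theta_a^+\theta^-_{a_i-a}\prod_{j\neq i}\theta^-_{a_j}$ is the theta series of a signed coset in $A_0$ on which $\ell\in\frac12+\ZZ$. So $\mathcal P$ contains the constant term of
\[
\psi_{i,a}:=\eta\,\xi_{2m}^{2m}\,\theta_a^+\theta^-_{a_i-a}/\theta^-_{a_i},
\]
expanded in $|q|<|y|<1$. For $a=0$ this constant term is $\eta\xi_{2m}^{2m}$. Hence $\eta\mathcal R\subset\mathcal P$.

Now take $0<i<2m$ and $a=1/4m$. The function $\psi_{i,a}(2mz)$ is a meromorphic Jacobi form of weight $1$ and index $m$ for a congruence subgroup. It has no poles on the real line, so the constant term above is its coefficient $h_0$. The jumps of $h_0^x$ occur at $x=n/2m$, for $n\equiv-i\bmod2m$, and $j_0(x)$ has the same value $u$ at all of them. Computing the residue at $n=-i$ gives
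\[
u=\pm\frac{\eta\,\xi_{2m}^{2m}}{\eta(2m\tau)^3}
\sum_{k\in\ZZ}q^{m(k+(1-2i)/4m)^2}
\sum_{k\in\ZZ}(-1)^kq^{m(k-1/2-1/4m)^2}.
\]
Neither characteristic lies in $\frac12\ZZ$. So by the triple product identity, both sums are non-vanishing on $\HH$ and have leading coefficient $\pm1$. Thus $u$ is a unit of $\mathcal R$.

By (\ref{eq:hat}) we have $\hat h_0=h_0+\frac12uR_{m,-i}$. So by Lemma \ref{lem:hat}, the series $f_{-i}:=u^{-1}h_0\in\mathcal P$ is an integral mock theta function with completion $f_{-i}+\frac12R_{m,-i}$.

Finally, let $f$ have completion $f+\frac12\sum c_sR_{m,s}$. Note that $R_{m,0}=0$. Then $\eta^{-1}(f-\sum_{s\neq0}c_sf_s)$ is holomorphic and modular, and has integer coefficients. So it lies in $\mathcal R$, and $f\in\mathcal P$.
\end{proof}

\subsection{Theta Quotients}\label{sec:quot}

Let $W$ be as in Table \ref{tab:W}. Let $\iota$ be the central involution of $G^X$, when there is one. It acts on $W_k$ as $(-1)^k$. From (\ref{eq:Z}) we have
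\begin{equation}\label{eq:sym}
Z_{\iota g}(z)=-Z_g(z+\tfrac12),\qquad Z_{g^{-1}}(z)=-Z_g(-z).
\end{equation}
Set $\psi_g:=Z_g+Z_{g^{-1}}$, and write $h_{g,r}$ and $\hat h_{g,r}$ for the functions attached to it in \S\ref{sec:maass}. In view of (\ref{eq:sym}) we take $g=e$ when $m>10$.

\begin{prop}\label{prop:quot}
The function $\psi_g$ is a meromorphic Jacobi form of weight $1$ and index $m$ for $\Gamma_0(o(g))$. Its poles are simple and its normalized residues are constant. For $0<r<m$, the only polar term in the $h_{g,r}$ is $-2q^{-1/4m}$ at $r=1$, together with the same term at $r=29$ if $m=30$. At a cusp $a/c$ the $\hat h_{g,r}$ are $O(q^{-1/4m})$, and they are bounded unless $g^c\in\{e,\iota\}$.
\end{prop}
\begin{proof}
For $m=6$ and $m=10$ use the same $\alpha_j$ on both copies of $U$. On $U$, up to inversion and multiplication by $\iota$, these are $(0,0)$, $(0,\frac12)$, $(\frac13,\frac23)$, $(\frac14,\frac34)$ or $(\frac18,\frac38)$ for $m=6$, and $0$ or $\frac14$ for $m=10$. In all cases the poles of $Z_g$ are visibly simple. Also $\sum s_j\alpha_j^2=0$, and $\kappa:=-\sum s_jk_j\alpha_j$ is an integer.

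So $Z_g$ is elliptic of index $m$. For $\gamma\in\SL_2(\ZZ)$ with lower row $(c,d)$, the transformation law of $\vartheta$ gives
\[
Z_g|_{1,m}\gamma=y^{c\kappa}\eta^2\prod_j\vartheta\big(k_jz+\alpha_j(c\tau+d)\big)^{-s_j}.
\]
If $o(g)$ divides $c$ then this is $Z_{g^d}$, and $g^d$ is conjugate to $g^{\pm1}$. This proves the modularity of $\psi_g$.

Let $\nu(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part, and define
\[
\Phi_g(x):=\tfrac12\sum_js_j\,\nu(k_jx+\alpha_j).
\]
The function $q^{x^2/2}\vartheta(x\tau+u)$ has order $\frac1{12}-\frac12\nu(x)$ in $q$. Hence $q^{mx^2}(Z_g|\gamma)(x\tau+u)$ has order $\Phi_{g^c}(x)$. It follows that the coefficient $h_r$ of $Z_g|\gamma$ has order at least $\Phi_{g^c}(-r/2m)$. Likewise, a normalized residue at $x\tau+u$ has order $\Phi_{g^c}(x)$.

We have $\Phi_{g^{-1}}(x)=\Phi_g(-x)$ and $\Phi_{\iota g}(x)=\Phi_g(x+\frac12)$. So Table \ref{tab:phi} determines every $\Phi_g$. It shows that $\Phi_g\geq0$ for $g\notin\{e,\iota\}$. It also shows that $\Phi_e$ is negative only for $0<|x|<1/m$, modulo its period, where it equals $mx^2-|x|$. This gives the bounds at the cusps.

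When $g^c=e$, the poles of $Z_g|\gamma$ have $k_jx\in\ZZ$ for some even basis vector, and such a $k_j$ is at most $6$. So they avoid the set where $\Phi_e<0$. The same holds for $g^c=\iota$, after a shift by $\frac12$. Thus the normalized residues are bounded at every cusp, and so they are constant.

Finally, for $|y|$ slightly larger than $1$, the $q^0$ term of $Z_g$ begins with $-y$. This gives the polar term at $r=1$. For $m=30$ we have $q^{m/4}y^mZ_e(z+\frac\tau2)=-Z_e(z)$, and so $h_{e,29}=h_{e,1}$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The functions $\Phi_g$. Put $u=x+\frac14$ if $o(g)$ is $4$ or $8$, and $u=x$ otherwise. Then $\Phi_g$ is even in $u$, with period $1$ (period $\frac12$ if $m=30$). Each row lists breakpoints in $u$. Between two of them, the entry $(a,b)$ means that $\Phi_g=mu^2-au+b$. The element of order $2$ is not $\iota$.}\label{tab:phi}\smallskip
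\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rrl}\toprule
$m$&$o(g)$&breakpoints and pieces\\\midrule
6&1&$0,\ (1,0),\ \frac13,\ (7,2),\ \frac12$\\
6&2&$0,\ (0,0),\ \frac16,\ (3,\frac12),\ \frac13,\ (6,\frac32),\ \frac12$\\
6&3&$0,\ (-1,0),\ \frac19,\ (2,\frac13),\ \frac29,\ (5,1),\ \frac13,\ (4,\frac23),\ \frac49,\ (7,2),\ \frac12$\\
6&4&$0,\ (1,\frac18),\ \frac16,\ (4,\frac58),\ \frac14,\ (2,\frac18),\ \frac13,\ (5,\frac98),\ \frac12$\\
6&8&$0,\ (0,0),\ \frac18,\ (2,\frac14),\ \frac5{24},\ (5,\frac78),\ \frac14,\ (3,\frac38),\ \frac{11}{24},\ (6,\frac74),\ \frac12$\\
10&1&$0,\ (1,0),\ \frac15,\ (6,1),\ \frac25,\ (11,3),\ \frac12$\\
10&4&$0,\ (2,\frac18),\ \frac15,\ (7,\frac98),\ \frac14,\ (5,\frac58),\ \frac25,\ (10,\frac{21}8),\ \frac12$\\
18&1&$0,\ (1,0),\ \frac17,\ (8,1),\ \frac27,\ (15,3),\ \frac13,\ (12,2),\ \frac37,\ (19,5),\ \frac12$\\
25&1&$0,\ (1,0),\ \frac18,\ (9,1),\ \frac16,\ (15,2),\ \frac15,\ (10,1),\ \frac14,\ (14,2),\ \frac13,\ (17,3),\ \frac38,\ (25,6),\ \frac25,\ (20,4),\ \frac12$\\
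30&1&$0,\ (1,0),\ \frac1{10},\ (11,1),\ \frac16,\ (5,0),\ \frac15,\ (15,2),\ \frac14$\\\bottomrule
\end{tabular}
\end{table}

\subsection{McKay--Thompson Series}\label{sec:mts}

We use the following properties of the $H^X_g$. For the first three see \cite[\S5]{MUM} and \cite[Appendices A and B]{DGO}. Each $g$ has an associated pair of positive integers $n_g$ and $h_g$.
\begin{itemize}
\item[(a)] The exponents of $H^X_{g,r}$ are congruent to $-r^2/4m$ modulo $1$. Its completion is
\[
\hat H^X_{g,r}=H^X_{g,r}+\sum_s\Omega^X_{g,r,s}R_{m,s},
\]
where each entry $\Omega^X_{g,r,s}$ is an integer combination of twisted Euler characters, and hence a virtual character of $G^X$. The function $\sum_r\hat H^X_{g,r}\theta_{m,r}$ has weight $1$ and index $m$ for $\Gamma_0(n_gh_g)$.
\item[(b)] At a cusp $a/c$ the $\hat H^X_{g,r}$ are $O(q^{-1/4m})$, and they are bounded unless $n_g$ divides $c$.
\item[(c)] For $X$ in Table \ref{tab:W}, the polar terms at $\infty$ are those in Proposition \ref{prop:quot}. In these cases $n_g$ is the order of $g$ modulo $\iota$, and $n_gh_g=o(g)$. Also $H^X_{g^{-1}}=H^X_g$ and $H^X_{\iota g,r}=(-1)^{r+1}H^X_{g,r}$.
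\item[(d)] Each Fourier coefficient of $H^X_{g,r}$ is a virtual character of $G^X$ \cite{Gan,DGO}.
\item[(e)] If $X\neq A_8^3$, there is no non-zero holomorphic Jacobi form of weight $1$ and index $m$ with the level and multiplier system of $H^X_g$ \cite[Theorem 3.1]{CDH}.
\end{itemize}
For $X=A_8^3$ we take the $H^X_g$ as corrected in \cite{CDH}, which are the ones used in \cite{DGO}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:span}, each $f_{\chi,r}$ is an integer combination of series $[C]$. Multiplying by powers of $1=w_3(1)$, we may arrange that all the cosets lie in one space $A=A_0\oplus\lab3\rab^d$. Choose an even lattice $L$ of full rank that is contained in all their lattices, and is so small that all the cosets lie in $L^*$. Decompose them into cosets of $L$.

The exponents of $[L+\rho]$ are congruent to $Q(\rho)-\dim A/24$ modulo $1$. In the expression for $f_{\chi,r}$, the terms outside the class prescribed for $r$ therefore sum to zero, and we discard them.

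By Brauer's induction theorem, each $\chi$ is an integer combination of characters induced from linear characters of subgroups. So $f_{g,r}$ has the form of the right side of (\ref{eq:trace}). Adding cancelling pairs of terms, we may suppose that every $I_r$ is non-empty and that some $G_i$ is trivial. Now apply Proposition \ref{prop:cnstn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $f_{\chi,r}=|G^X|^{-1}\sum_g\overline{\chi(g)}H^X_{g,r}$. By (d) its coefficients are integers. By (a) and (b) it is an integral mock theta function of index $m$, with exponents congruent to $-r^2/4m$. So Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By (\ref{eq:Mr}) and (\ref{eq:sym}), the difference $\ch_gM_r(W)-\ch_gM_{-r}(W)$ is the sum of two terms. The first is the limit of $h_r^x$ for $Z_g$ as $x\to-r/2m$ from above. The second is the limit for $Z_{g^{-1}}$ from below. If $m\leq10$ there is no jump at this point, since $0<r<m$ and the poles have $x\in\frac12\ZZ$. If $m>10$ then $Z_g=Z_{g^{-1}}$. Either way the difference equals $h_{g,r}$.

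Set $\delta_r=\hat h_{g,r}-\hat H^X_{g,r}$. We must show that $\delta_r=0$. By (c) and (\ref{eq:sym}) it is enough to treat one of $g$ and $\iota g$. The function $\sum\delta_r\theta_{m,r}$ is invariant under $\Gamma_0(o(g))$, and the $\delta_r$ have no pole at $\infty$.

First suppose that $o(g)=n_g$. Then $\delta=(\delta_r)$ is bounded at every cusp, by (b) and Proposition \ref{prop:quot}. The Bruinier--Funke pairing \cite[Proposition 3.5]{BF} shows that its shadow is orthogonal to itself. So $\delta$ is holomorphic, and it vanishes by (e).

There remain the elements of order $4$ and $8$ for $m=6$, and those of order $4$ for $m=10$. For these, $\iota g$ is conjugate to $g^{-1}$, so the components with $r$ even vanish on both sides. Such a $g$ fixes no component of $X$ of type $A$. Let $\chi$ be the sign of the permutation that it induces on the Dynkin diagram of type $D$. Then $\chi=1$ for $m=6$ and $o(g)=4$, and $\chi=-1$ in the other two cases. The umbral shadows \cite[\S5.1]{MUM} give, for odd $r$,
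\begin{equation}\label{eq:shadow}
\hat H^X_{g,r}-H^X_{g,r}=R_{m,r}+\chi R_{m,m-r}.
\end{equation}

On our side, the poles of $Z_g$ lie at the $2$-torsion points. The $q^0$ term of $Z_g(z)$ has the same residues on $|y|=1$ as $y/(1-y^2)$. The $q^0$ term of $q^{m/4}y^mZ_g(z+\frac\tau2)$ is $-\chi y/(1-y^2)$, as one sees from the product formula. Here $\chi$ appears as $\det(g|U)$ for $m=6$, and as the square of the scalar by which $g$ acts on $U$ for $m=10$. So for $\psi_g$ and odd $r$ we have $j_r(0)=2$ and $j_r(\frac12)=-2\chi$. Since $R_{m,m+r}=-R_{m,m-r}$, formula (\ref{eq:hat}) shows that $\hat h_{g,r}-h_{g,r}$ is also given by (\ref{eq:shadow}). Hence $\delta$ is holomorphic on $\HH$.

The only cusp of $\Gamma_0(o(g))$ where $\delta$ can have a pole is $1/n_g$. The polar terms there are of the form $\pm aq^{-1/4m}$ in the components $\pm1$, and $\pm a'q^{-1/4m}$ in the components $\pm(m-1)$. Let $S=(S_{m,r})$, where $S_{m,r}=\sum_{n\equiv r\bmod2m}nq^{n^2/4m}$. Let $S'$ be its image under the Eichler--Zagier involution that sends odd $r$ to $m-r$. Both are cusp forms for $\SL_2(\ZZ)$, with multiplier dual to that of $\delta$.

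So $\sum\delta_rS_{m,r}$ and $\sum\delta_rS'_r$ are modular forms of weight $2$ for $\Gamma_0(o(g))$. Their constant terms at $1/n_g$ are $2a$ and $2a'$, and their constant terms at all other cusps vanish. The residue theorem gives $a=a'=0$.

Thus $\delta_r(4m\tau)$ is a holomorphic modular form of weight $1/2$, whose level involves only primes dividing $m$. By the Serre--Stark theorem \cite{SS}, each of its exponents has the form $dk^2$ with $d$ dividing the level. An odd number of this form is congruent to $1$, $3$ or $5$ modulo $8$. But for odd $r$ the exponents are congruent to $-r^2\equiv7$ modulo $8$. So $\delta_r=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACH} V. Anagiannis, M. C. N. Cheng and S. M. Harrison, {\em K3 elliptic genus and an umbral moonshine module}, arXiv:1709.01952.
\bibitem{Ben} L. Beneish, {\em Module constructions for certain subgroups of the largest Mathieu group}, arXiv:1912.04373.
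\bibitem{BF} J. H. Bruinier and J. Funke, {\em On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem{CD} M. C. N. Cheng and J. F. R. Duncan, {\em Meromorphic Jacobi forms of half-integral index and umbral moonshine modules}, arXiv:1707.01336.
\bibitem{MUM} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, {\em Umbral moonshine and the Niemeier lattices}, arXiv:1307.5793.
\bibitem{CDH} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, {\em Weight one Jacobi forms and umbral moonshine}, arXiv:1703.03968.
\bibitem{CS} M. C. N. Cheng and G. Sgroi, {\em Cone vertex algebras, mock theta functions, and umbral moonshine modules}, arXiv:2203.03052.
\bibitem{DMZ} A. Dabholkar, S. Murthy and D. Zagier, {\em Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{DGVV} S. DeHority, X. Gonzalez, N. Vafa and R. Van Peski, {\em Moonshine for all finite groups}, Res. Math. Sci. 5 (2018).
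\bibitem{DI} F. Diamond and J. Im, {\em Modular forms and modular curves}, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. 17 (1995).
\bibitem{DM} C. Dong and G. Mason, {\em On quantum Galois theory}, Duke Math. J. 86 (1997).
\bibitem{DGO} J. F. R. Duncan, M. J. Griffin and K. Ono, {\em Proof of the umbral moonshine conjecture}, arXiv:1503.01472.
\bibitem{DH} J. F. R. Duncan and J. A. Harvey, {\em The umbral moonshine module for the unique unimodular Niemeier root system}, arXiv:1412.8191.
\bibitem{DO} J. F. R. Duncan and A. O'Desky, {\em Super vertex algebras, meromorphic Jacobi forms and umbral moonshine}, arXiv:1705.09333.
\bibitem{EOT} T. Eguchi, H. Ooguri and Y. Tachikawa, {\em Notes on the K3 surface and the Mathieu group $M_{24}$}, Exp. Math. 20 (2011).
\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press, 1988.
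\bibitem{Gan} T. Gannon, {\em Much ado about Mathieu}, Adv. Math. 301 (2016).
\bibitem{Jin} J. Jin, {\em Homogeneous division polynomials for Weierstrass elliptic curves}, arXiv:1303.4327.
\bibitem{Kac} V. Kac, {\em Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem{KY} J. K. Koo and D. S. Yoon, {\em Generators of the ring of weakly holomorphic modular functions for $\Gamma_1(N)$}, arXiv:1504.07364.
\bibitem{Li} H. Li, {\em The physics superselection principle in vertex operator algebra theory}, J. Algebra 196 (1997).
\bibitem{PZ} T. Pavlovic and S. Zwegers, {\em A construction of the Mathieu--McKay--Thompson series of Mathieu moonshine using Zwegers' $\mu$-function}, arXiv:2612.04047.
\bibitem{SS} J.-P. Serre and H. M. Stark, {\em Modular forms of weight $1/2$}, Lecture Notes in Math. 627 (1977).
\bibitem{Str} M. Streng, {\em Generators of the group of modular units for $\Gamma^1(N)$ over the rationals}, arXiv:1503.08127.
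\bibitem{Zw} S. Zwegers, {\em Mock Theta Functions}, Ph.D. thesis, Utrecht University, 2002.
\end{thebibliography}

\end{document}
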